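\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\injrad}{\operatorname{rad_{\mathrm{inj}}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}
\title{On the quasi-invariance of horospherical Radon measures under the full geodesic flow}
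\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma<\SO^+(d,1)$ be a non-elementary discrete group and let $\mu$ be an ergodic horospherically invariant Radon measure on $\SO^+(d,1)/\Gamma$. Landesberg and Lindenstrauss showed that each hyperbolic element in a geometric limit of $\Gamma$ along $\mu$-typical geodesic rays yields one element preserving the class of $\mu$. We show that a single such hyperbolic element forces quasi-invariance under the whole geodesic flow, and we determine the exact group that it forces. For torsion-free $\Gamma$ it follows that $\mu$ is quasi-invariant under the geodesic flow, unless it is carried by a horosphere bounding a cusp or the injectivity radius tends to infinity along almost every ray. The statements about the geodesic flow hold in all rank one groups.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

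Let $\Gamma$ be a discrete subgroup of $G=\SO^+(d,1)$, let $A=\{a_t\}$ be the diagonal subgroup inducing the geodesic frame flow on $G/\Gamma$, and let $U$ be its unstable horospherical subgroup. We ask when a $U$-ergodic and invariant Radon measure (e.i.r.m.) on $G/\Gamma$ must be quasi-invariant under $A$.

Finite invariant measures are understood through the work of Furstenberg \cite{Fu}, Dani \cite{Dani} and Ratner \cite{Ra}. For geometrically finite $\Gamma$ the Radon measures were classified by Burger \cite{Bu}, Roblin \cite{Ro} and Winter \cite{Wi}. A geometrically infinite quotient may carry a continuum of ergodic measures \cite{BL}. Here quasi-invariance under $A$ takes the place of a classification, because on the unit tangent bundle a measure with this property comes from a $\Gamma$-conformal measure on the boundary; see \cite{Ba} and \cite[\S5.2]{LL}. Apart from measures on closed horocycles, quasi-invariance was proved for covers of finite area surfaces by Sarig \cite{Sa04} and Ledrappier and Sarig \cite{LS} when the cover is regular, and for weakly tame surfaces by Sarig \cite{Sa10}.

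Landesberg and Lindenstrauss \cite{LL} found a criterion that applies to every discrete group. It involves the geometric limits of $\Gamma$ along typical geodesic rays, and it produces one element preserving the measure class from each hyperbolic element of such a limit. To reach the whole flow they need the limits to contain a large group: a non-elementary one for the unit tangent bundle, and a Zariski dense one for the frame bundle. Landesberg \cite{La} verified the latter condition for Zariski dense finitely generated Kleinian groups, and when the injectivity radius is bounded above on all of $G/\Gamma$. Landesberg, Lee, Lindenstrauss and Oh \cite{LLLO} extended the criterion to rank one groups and their products. Choi and Kim \cite{CK} classified the invariant measures for Anosov and related groups in any rank, also by way of a non-arithmetic length spectrum. In the opposite direction, Dal'bo, Farre, Landesberg and Minsky \cite{DFLM} constructed conservative ergodic measures which are singular with respect to the geodesic flow. In their examples the injectivity radius tends to infinity along every divergent ray.

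These results leave open the case in which typical rays keep meeting loops of bounded length, while the geometric limits are elementary. For instance, the rays may cross closed geodesics of length one with wider and wider collars. In this case it was known, provided the injectivity radius is bounded away from zero, that the measure is quasi-invariant under \emph{some} hyperbolic element \cite[Cor.~1.2]{LL}, \cite[Cor.~1.6]{LLLO}. Our main theorem removes the proviso and gives the whole flow. We write $\injrad(x)$ for the injectivity radius of the hyperbolic manifold at the base point of the frame $x$.

\begin{cor}\label{cor:trichotomy}
Let $\Gamma<G$ be a non-elementary torsion-free discrete group, and let $\mu$ be a $U$-e.i.r.m.\ on $G/\Gamma$. Then at least one of the following is true.
\begin{enumerate}
\item $\mu$ is carried by the frames over a closed horosphere based at a parabolic fixed point.
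\item $\mu$ is $A$-quasi-invariant.
\item $\injrad(a_{-t}x)\to\infty$ as $t\to\infty$, for $\mu$-a.e.\ $x$.
\end{enumerate}
\end{cor}

No rate of divergence can be added in (3), and the statement fails for groups with torsion; see Theorem~\ref{thm:sharp}. For surfaces we obtain the following, which is Sarig's theorem \cite{Sa10} when the pieces are pairs of pants.

\begin{cor}\label{cor:surfaces}
Suppose that an orientable hyperbolic surface is cut into pieces of finite area by a locally finite family of disjoint simple closed geodesics of bounded lengths. Then every e.i.r.m.\ of its horocycle flow is either carried by a periodic horocycle or quasi-invariant under the geodesic flow.
\end{cor}

A topological relative of Corollary~\ref{cor:trichotomy} is due to Bellis \cite{Be}. On a surface, if the injectivity radius has finite lower limit along an almost minimizing ray with non-periodic horocycle, then the closure of the horocycle meets the ray at an unbounded set of times.

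As in \cite{Ro,Sa10,CK}, we work mostly with the action of $\Gamma$ on the space of horospheres. The main point is to use the derivative of a limit element at the endpoint of the ray, where \cite{LL} uses the derivative at a fixed point of the element. The powers of a single element then produce a non-discrete group, by a computation related to the proofs of non-arithmeticity in \cite{Da,GR}.

\subsection{Statement of the Main Results}

From now on $G$ is any connected simple Lie group of real rank one with trivial center, unless we specify $G=\SO^+(d,1)$. Let $X$ be its symmetric space, with base point $o$. We use the following notation.
\begin{itemize}
\item $A=\{a_t\}$ is the group of transvections along a geodesic through $o$.
\item $M$ is the centralizer of $A$ in the stabilizer of $o$.
\item $U=\{u: a_{-t}ua_t\to e\}$ and $N=\{n: a_tna_{-t}\to e\}$, as $t\to+\infty$.
\item $0$ and $\infty$ are the points of $\partial X$ fixed by $MAU$ and by $NMA$, respectively.
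\end{itemize}
An element is \emph{hyperbolic} if it is conjugate into $MA\smallsetminus M$. For $x\in G/\Gamma$ put
\[
\injrad(x)=\tfrac12\inf_{e\ne h\in\Stab(x)} d(o,ho),\qquad
\cS_x=\bigcap_{T>0}\overline{\bigcup_{t\ge T}\Stab(a_{-t}x)} .
\]
The set $\cS_x$ was introduced in \cite{LL}. It is constant on $U$-orbits, so for a $U$-e.i.r.m.\ $\mu$ it is almost everywhere equal to a closed set $\cS_\mu\subset G$. Let
\[ H_\mu=\{h\in MA: h.\mu\sim\mu\}. \]
The main theorem of \cite{LL} states that $\alpha(\cS_\mu)\subseteq H_\mu$. Here $\alpha(\gamma)$ is either trivial or a particular conjugate of the hyperbolic element $\gamma$ lying in $MA$. We replace this one element by the following group.

\begin{dfn}
Let $G=\SO^+(d,1)$, and write $\R^{d,1}=W_0\oplus\R^{d-1}$, where $A$ acts on the Lorentz plane $W_0$ and $M=\SO(d-1)$. For $\gamma\in G$ let $W_\gamma=W_0\oplus V_\gamma$ be the smallest $\gamma$-invariant subspace containing $W_0$. Define
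\[
L_\gamma=\Bigl\{g\in G:\ gW_\gamma=W_\gamma,\ \ g|_{W_\gamma^\perp}\in\overline{\langle\gamma|_{W_\gamma^\perp}\rangle}\Bigr\},
\qquad \cH(\gamma)=MA\cap L_\gamma .
\]
\end{dfn}

Thus $\cH(\gamma)$ contains $\SO(V_\gamma)A$. It is all of $MA$ when $W_\gamma=\R^{d,1}$, which is the case for generic $\gamma$. It also contains $\alpha(\gamma)$; see \S\ref{sec:general}.

\begin{thm}\label{thm:main}
Let $\Gamma<G$ be a non-elementary discrete group and let $\mu$ be a $U$-e.i.r.m.\ on $G/\Gamma$. Suppose that $\gamma\in\cS_\mu$ is hyperbolic, or is parabolic and fixes neither $0$ nor $\infty$. Then
\[ A\subseteq H_\mu . \]
If $G=\SO^+(d,1)$, then moreover $\cH(\gamma)\subseteq H_\mu$.
\end{thm}

The proof rests on a statement about elements of every type. The \emph{Bruhat projection} $b:NMAU\to MA$ is given by $b(n\ell u)=\ell$.

\begin{thm}\label{thm:bruhat}
For every discrete group $\Gamma<G$ and every $U$-e.i.r.m.\ $\mu$ on $G/\Gamma$,
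\[ b(\cS_\mu\cap NMAU)\subseteq H_\mu . \]
\end{thm}

Theorem~\ref{thm:bruhat} is also valid in higher rank (Remark~\ref{rem:rank}). The next theorem shows that Theorem~\ref{thm:main} and Corollary~\ref{cor:trichotomy} are sharp.

\begin{thm}\label{thm:sharp}
Let $G=\SO^+(d,1)$.
\begin{enumerate}
\item For every $\gamma\notin MA$ of the kind allowed in Theorem~\ref{thm:main} there are a non-elementary discrete group $\Gamma$ and a $U$-e.i.r.m.\ $\mu$ with $\gamma\in\cS_\mu$ and $H_\mu=\cH(\gamma)$.
\item Let $d=2$ and let $\psi(t)\to\infty$. There are a non-elementary torsion-free discrete group $\Gamma$ and a $U$-e.i.r.m.\ $\mu$, giving zero mass to each horocycle, such that $H_\mu=\{e\}$ and, for $\mu$-a.e.\ $x$,
\[ \injrad(a_{-t}x)\le\psi(t)\quad\text{for all large }t. \]
If torsion is allowed, one can also have $\liminf_{t\to\infty}\injrad(a_{-t}x)<\infty$.
\end{enumerate}
\end{thm}

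The case $\gamma\in MA$ reduces to the case $\gamma\notin MA$ (Remark~\ref{rem:MA}). We do not determine the exact group forced by an elliptic element, or by a parabolic element fixing $0$ or $\infty$.

\subsection{Structure of the Paper}
Section~\ref{sec:special} shows in a simple case how Theorem~\ref{thm:bruhat} leads to Theorem~\ref{thm:main}. The two theorems are proved in Sections~\ref{sec:bruhat} and~\ref{sec:main}. Section~\ref{sec:consequences} contains the proofs of the corollaries and of Theorem~\ref{thm:sharp}.

\section{A special case of Theorem~\ref{thm:main}}\label{sec:special}

Let $d=2$, and identify $G$ with $\PSL_2(\R)$ so that $a_t(z)=e^{-t}z$. Then $N$ is the group of translations, $U$ consists of the maps fixing $0$ with derivative one, and $MA=A\cong\R_{>0}$. The Bruhat projection is $b(\gamma)=\gamma'(0)$.

\begin{prop}
If $\gamma\in\cS_\mu$ is not elliptic and fixes neither $0$ nor $\infty$, then $H_\mu=A$.
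\end{prop}

\begin{proof}[Proof, assuming Theorem~\ref{thm:bruhat}]
All powers of $\gamma$ lie in $\cS_\mu$. If $\gamma$ is hyperbolic, with attracting point $p$, repelling point $q$ and $\gamma'(p)=\lambda<1$, then
\[ b(\gamma^k)=\lambda^k\Bigl(\frac{q-p}{q-\lambda^kp}\Bigr)^2 . \]
If $\gamma$ is parabolic, then $b(\gamma^k)=(1+ck)^{-2}$ with $c\neq0$. In both cases the ratios $b(\gamma^{k+1})/b(\gamma^k)\in H_\mu$ converge, and for large $k$ they differ from their limit. So the closed subgroup $H_\mu$ of $\R_{>0}$ is not discrete.
\end{proof}

\begin{rem}
The theorem of \cite{LL} gives the limit $\lambda$ of these ratios. If $p=0$, then $b(\gamma^k)=\lambda^k$, and the computation gives nothing more. This is what a ray sees when it winds many times around a closed geodesic. In \S\ref{sec:reaching} we use quasi-invariance under $\lambda$ to show that the mass of such rays decays geometrically in the number of turns. A typical ray must then also see conjugates of $\gamma$ with $p\ne0$.
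\end{rem}

\section{The Bruhat Projection}\label{sec:bruhat}

\subsection{Coordinates}
We write $g.\xi$ for the action of $G$ on $\partial X=G/MAU$, and identify $N$ with $\partial X\smallsetminus\{\infty\}$ by $n\mapsto n.0$. Thus $NMAU=\{g:g.0\neq\infty\}$, and $\ell.\xi=\ell\xi\ell^{-1}$ for $\ell\in MA$ and $\xi\in N$. Parametrize $A$ so that the eigenvalues of $a_t$ on the Lie algebra of $N$ are $e^{-t}$ and possibly $e^{-2t}$. Put $|ma_t|=e^{-t}$.

There is a proper left-invariant metric $d_N$ on $N$ which each $\ell\in MA$ multiplies by $|\ell|$. For $\SO^+(d,1)$ it is the Euclidean metric on $N=\R^{d-1}$. In general, take a homogeneous metric \cite{HS} and maximize over $M$. We write $B(\xi,r)$ for its open balls, $B_r=B(0,r)$ and $\|\xi\|=d_N(0,\xi)$. A $C^1$-bounded family of functions with support in a fixed ball is uniformly Lipschitz for $d_N$. We also fix a bi-invariant metric on $MA$.

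Let $Y=G/U$, a principal $MA$-bundle $\pi:Y\to\partial X$. Over $N$ we use the coordinates $(\xi,\ell)=\xi\ell U$, in which
\[ g(\xi,\ell)=(g.\xi,\ Dg(\xi)\ell),\qquad Dg(\xi):=b(g\xi), \]
whenever $g.\xi\ne\infty$. The map $D$ satisfies the chain rule, $Dg(0)=b(g)$, and $Dg\equiv\ell$ for $g\in N\ell$. For $\SO^+(d,1)$, $Dg$ is the derivative of the M\"obius map $g$.

\subsection{The Measure on the Space of Horospheres}
Lift $\mu$ to $G$, apply $g\mapsto g^{-1}$, and divide by the Haar measure of $U$. This gives a $\Gamma$-invariant ergodic Radon measure $\hmu$ on $Y$, and all such measures arise in this way. The point $y=gU$ corresponds to the $U$-orbit of $x=g^{-1}\Gamma$. We write $\cS_y=\cS_x$ and note that
\[ \Stab(a_{-t}x)=(ga_t)^{-1}\Gamma(ga_t),\qquad \cS_{yh}=h^{-1}\cS_yh\quad(h\in MA). \]
The set $\cS_\mu$ is stable under taking integer powers, and under conjugation by $A$ and by $H_\mu$. The group $H_\mu$ is the stabilizer of the class of $\hmu$ for the right action of $MA$. By ergodicity,
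\[ \hmu(Bh)=\chi(h)\hmu(B)\qquad(h\in H_\mu) \]
for a character $\chi$. Replacing $(\Gamma,\hmu)$ by $(g\Gamma g^{-1},g_*\hmu)$ changes neither $H_\mu$ nor $\cS_\mu$. Hence in Sections~\ref{sec:bruhat} and~\ref{sec:main} we may assume that $(0,e)\in\supp\hmu$.

The next lemma is of a kind familiar from skew products; compare \cite{ANSS,Sa04}.

\begin{lemma}\label{lem:fibres}
The group $H_\mu$ is closed. There is a conull Borel set $Y'\subseteq Y$ on which $\cS_y=\cS_\mu$, and such that $y,yh\in Y'$ implies $h\in H_\mu$.
\end{lemma}

\begin{proof}
Disintegrate $\hmu$ over a finite measure in the class of $\pi_*\hmu$. The conditional measures are non-zero Radon measures on the fibres, and $\Gamma$ permutes them up to scalars. Pull back the one through $y$ by $h\mapsto yh$, to get a measure $\theta_y$ on $MA$. Its proportionality class is a $\Gamma$-invariant measurable function of $y$. It therefore equals the class of a fixed measure $\theta$ on a conull set $Y'$, on which we may also assume $\cS_y=\cS_\mu$.

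Let $H'$ be the closed group of those $h$ for which the left translate $h_*\theta$ is proportional to $\theta$. Since $\theta_{y}=h_*\theta_{yh}$, the relation $y,yh\in Y'$ implies $h\in H'$. In particular $H_\mu\subseteq H'$. For a.e.\ $y$ we have $yh\in Y'$ for $\theta_y$-a.e.\ $h$, so $\theta$ is carried by $H'$. Being left quasi-invariant, $\theta$ is equivalent to the Haar measure of $H'$, and so is right quasi-invariant. Thus almost every conditional measure is quasi-invariant under $H'$, and $H'\subseteq H_\mu$.
\end{proof}

\begin{lemma}\label{lem:nonelem}
Suppose that $\Gamma$ is non-elementary.
\begin{enumerate}
\item $\chi(h)\ne1$ for every $h\in H_\mu\smallsetminus M$.
\item If $\hmu(\pi^{-1}\xi)>0$, then no hyperbolic element of $\Gamma$ fixes $\xi$, the measure $\mu$ is carried by one closed $MU$-orbit, and $H_\mu\subseteq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\mu$ be the image of $\hmu$ in $Y/M$. It is not invariant under any $a\in A\smallsetminus\{e\}$. Otherwise it would descend to a finite $\Gamma$-invariant measure on the compact space $Y/M\langle a\rangle$, and hence on $\partial X$, and a non-elementary group preserves no such measure. This proves (1).

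In (2), $\bar\mu$ is carried by the fibres over $\Gamma.\xi$. Its restriction to the fibre over $\xi$ is invariant and ergodic under the stabilizer $\Gamma_\xi$. A hyperbolic element of $\Gamma_\xi$ would act on this fibre as some $a\ne e$. Then $\bar\mu$ would be $a$-invariant, which we have excluded. So $\Gamma_\xi$ acts trivially on the fibre, and $\bar\mu$ is a multiple of the counting measure on a $\Gamma$-orbit meeting each fibre at most once. This gives $H_\mu\subseteq M$. The orbit is closed because $\bar\mu$ is Radon.
\end{proof}

\subsection{A Covering Lemma}
We need a version of Besicovitch's selection argument in which Lipschitz functions take the place of balls.

\begin{lemma}\label{lem:cover}
Let $\nu,\sigma$ be Radon measures on $N$, let $E\subset N$ be compact with $\sigma(E)=0$, and let $L\ge1$. Suppose that for each $\xi\in E$ there are arbitrarily small $r>0$ and $(L/r)$-Lipschitz functions $\Phi\ge0$, vanishing outside $B(\xi,r)$, such that
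\[ \Phi(\xi)\ge1\quad\text{and}\quad\nu(\Phi)\le\sigma(\Phi). \]
Then $\nu(E)=0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and choose for each $\xi\in E$ such a pair $(r_\xi,\Phi_\xi)$ with $r_\xi<\eps$. Note that $\Phi_\xi\le2L$. We select points $\xi_j$ inductively, writing $r_j,\Phi_j$ for their data. Put
\[ E_j=\Bigl\{\xi\in E:\ \sum_{i<j}\Phi_i(\xi)\le\tfrac12\Bigr\}. \]
Stop if $E_j$ is empty. Otherwise choose $\xi_j\in E_j$ with $r_j>\frac12\sup_{\xi\in E_j}r_\xi$. For $i<j$ we then have $r_j<2r_i$ and $\Phi_i(\xi_j)\le\frac12$, so
\begin{equation}\label{eq:separated}
d_N(\xi_i,\xi_j)\ge r_i/2L .
\end{equation}
The process stops. If it did not, the decreasing compact sets $E_j$ would have a common point $\xi$, we would have $r_j>r_\xi/2$ for all $j$, and \eqref{eq:separated} would contradict the compactness of $E$. Hence $\sum_i\Phi_i>\frac12$ on $E$.

We now bound this sum at an arbitrary point $z$ where it is positive. Let $I=\{i:\Phi_i(z)>0\}$ and $j=\max I$. For any $s>0$, the points $\xi_i$ with $i\in I$ and $s\le r_i<2s$ lie in $B(z,2s)$ and are $(s/2L)$-separated. Comparing Haar measures of balls, their number is at most a constant $Q$ depending only on $N$ and $L$. Since $r_i>r_j/2$ for $i\in I$, it follows that $\sum_{i\in I}r_j/r_i\le4Q$. Using $d_N(z,\xi_j)<r_j$ and $\xi_j\in E_j$ we get
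\[
\sum_i\Phi_i(z)\le\Phi_j(z)+\sum_{i\in I,\ i<j}\Bigl(\Phi_i(\xi_j)+L\frac{r_j}{r_i}\Bigr)\le 2L+\tfrac12+4LQ=:C .
\]
Therefore
\[ \tfrac12\nu(E)\le\sum_i\nu(\Phi_i)\le\sum_i\sigma(\Phi_i)\le C\,\sigma\{z:d_N(z,E)<\eps\}. \]
The right side tends to $C\sigma(E)=0$ as $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bruhat}}
Let $\gamma_0\in\cS_\mu\cap NMAU$, and suppose that $h_0=b(\gamma_0)\notin H_\mu$. Choose $\eps>0$ so that $h_0$, and hence $h_0^{-1}$, has distance more than $5\eps$ from $H_\mu$. Let $O\subset MA$ be the $\eps$-ball about $e$, and let $O'$ be the union of the $4\eps$-balls about $h_0$ and $h_0^{-1}$. Define Radon measures on $N$ by
\[ \nu(B)=\hmu(B\times O),\qquad\sigma(B)=\hmu(B\times O'). \]
Take a compact set $K\subseteq Y'\cap(N\times O)$ of positive measure, and let $E=\pi(K)$. Then $\nu(E)>0$. By Lemma~\ref{lem:fibres} the set $E\times O'$ is disjoint from $Y'$, so $\sigma(E)=0$. We obtain a contradiction by checking the hypothesis of Lemma~\ref{lem:cover}.

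Choose a compact neighborhood $\mathcal V$ of $\gamma_0$ and a smooth compactly supported function $\phi\ge0$ on $N$ with $\phi(0)=1$, such that $D\delta(v)$ is defined and within $\eps$ of $h_0$ for all $\delta\in\mathcal V$ and $v\in\supp\phi$. Let $(\xi,\ell)\in K$. There are arbitrarily large $t$ and elements $\gamma\in\Gamma$ such that
\[ \delta:=g^{-1}\gamma g\in\mathcal V,\qquad\text{where }g=\xi\ell a_t . \]
Put $f=\phi\circ g^{-1}$. By the chain rule $D\gamma(g.v)=\ell\,D\delta(v)\,\ell^{-1}$. So $D\gamma$ is within $3\eps$ of $h_0$ on $\supp f$, and $D(\gamma^{-1})$ is within $3\eps$ of $h_0^{-1}$ on $\gamma.\supp f$. Thus $\gamma$ maps $\supp f\times O$ into $N\times O'$, and $\gamma^{-1}$ maps $(\gamma.\supp f)\times O$ into $N\times O'$. The $\Gamma$-invariance of $\hmu$ gives
\[ \nu(f)\le\sigma(f\circ\gamma^{-1})\qquad\text{and}\qquad\nu(f\circ\gamma^{-1})\le\sigma(f). \]
Adding these, we find that $\Phi=f+f\circ\gamma^{-1}$ satisfies $\nu(\Phi)\le\sigma(\Phi)$. Clearly $\Phi(\xi)\ge1$. Finally,
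\[ \Phi=\Psi\circ(\xi a_t)^{-1},\qquad\Psi=(\phi+\phi\circ\delta^{-1})\circ\ell^{-1}. \]
As $\delta$ ranges over $\mathcal V$ and $\ell$ over $O$, the functions $\Psi$ form a $C^1$-bounded family supported in a fixed ball $B_R$. So $\Phi$ is as in Lemma~\ref{lem:cover}, with $r=Re^{-t}$ and a uniform constant $L$. \qed

\begin{rem}\label{rem:rank}
The rank of $G$ played no role in Lemmas~\ref{lem:fibres} and~\ref{lem:cover} or in the last proof. Of the metric we used only that it is proper, left-invariant and scaled by $a_t$, and that $C^1$ bounds give Lipschitz bounds. Let $G$ be any connected semisimple real algebraic group, with opposite minimal parabolic subgroups $MAU$ and $NMA$. Let $\{a_t\}\subseteq A$ be a regular one-parameter subgroup contracting $N$, parametrized so that all its eigenvalues on the Lie algebra of $N$ are at most $e^{-t}$ for $t>0$. Such a metric then exists by \cite{HS}. So Theorem~\ref{thm:bruhat} holds in this setting too, with $G/MAU$ in place of $\partial X$.
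\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We say that $\gamma\in G$ is \emph{in general position} if it is hyperbolic or parabolic and fixes neither $0$ nor $\infty$. We first treat such elements, and then reduce the theorem to this case.

\subsection{Elements in General Position}\label{sec:general}
We regard $G$ as a matrix group through its adjoint representation. The map $b$ is then rational, since it is the diagonal factor of a block triangular factorization.

\begin{lemma}\label{lem:curve}
Let $g(s)$ be a non-constant polynomial curve in $G$. Suppose that, as $s\to+\infty$, the point $g(s).0$ has a limit other than $\infty$ and $g(s)^{-1}.\infty$ has a limit other than $0$. Then there is $r\ne0$ such that
\[ b(g(s'))\,b(g(s))^{-1}\longrightarrow a_{r\log\theta}\qquad\text{as }s\to+\infty,\ \ s'/s\to\theta\in(0,\infty). \]
\end{lemma}

\begin{proof}
For large $s$ write $g(s)=n(s)m(s)a_{\tau(s)}u(s)$. The factors $n(s)$ and $u(s)$ stay bounded, because $n(s).0=g(s).0$ and $u(s)^{-1}.\infty=g(s)^{-1}.\infty$. Hence $|\tau(s)|\to\infty$. The functions $m(s)$ and $e^{\tau(s)}$ are semi-algebraic. So the bounded function $m(s)$ converges, and $e^{\tau(s)}\sim cs^r$ with $c>0$ and $r\neq0$.
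\end{proof}

\begin{prop}\label{prop:A}
Let $\gamma$ be in general position, and let $H<MA$ be a closed subgroup containing $b(\gamma^k)$ for all large $k$. Then $A\subseteq H$.
\end{prop}

\begin{proof}
Suppose first that $\gamma$ is parabolic, with fixed point $p$. Write $\gamma=\omega g(1)$, where $g(s)$ is a unipotent one-parameter group fixing $p$ and $\omega$ is an elliptic element commuting with it. Lemma~\ref{lem:curve} applies to $g(s)$, both limits being $p$. The return times of $\omega^k$ to any neighborhood of $e$ have bounded gaps. So, given $\theta>0$, we can let $j,k\to\infty$ in such a way that $\omega^j,\omega^k\to e$ and $k/j\to\theta$. In the identity
\[ b(\gamma^k)=D(\omega^k)(g(k).0)\ b(g(k)) \]
the first factor then tends to $e$, and likewise for $j$. Hence $b(\gamma^k)b(\gamma^j)^{-1}\to a_{r\log\theta}$, and $A\subseteq H$.

Now let $\gamma$ be hyperbolic. As its attracting point is not $\infty$, we can write $\gamma=(nu)\ell(nu)^{-1}$ with $n\in N$, $u\in U$ and $\ell=ma_t$, $t>0$. As its repelling point is not $0$, we can write $(nu)^{-1}=v\ell'u'$ with $v\in N$, $\ell'\in MA$ and $u'\in U$. Moreover $u\neq e$ since the repelling point is not $\infty$, and $v\ne e$ since the attracting point is not $0$. For large $k$,
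\[ b(\gamma^k)=Du(\ell^k.v)\,\ell^k\ell',\qquad\text{and}\qquad Du(\ell^k.v)\to Du(0)=e . \]
Thus $b(\gamma^{k+1})b(\gamma^k)^{-1}\to\ell$ and $\ell^{-k}b(\gamma^k)\to\ell'$. It follows that $\ell,\ell'\in H$, and hence that $Du(\ell^k.v)\in H$ for all large $k$.

We interpolate this sequence by a curve. Let $v(s)=a_{-\log s}.v$, which extends to a polynomial in $s\in\R$ with $v(0)=e$. Let $T=\overline{\langle m\rangle}$, and let $\kappa$ be a linear form on the Lie algebra of $MA$ vanishing on the Lie algebra $\mathfrak h$ of $H$. The function
\[ \kappa\bigl(\log Du(m'.v(s))\bigr)=\sum_{j\geq 0}f_j(m')s^j \]
is real analytic near $\{0\}\times T$, and it vanishes at $(s,m')=(e^{-kt},m^k)$ for large $k$. If $f_j$ were the first non-zero coefficient, we would get $f_j(m^k)\to0$. This is impossible, as every tail of the sequence $(m^k)$ is dense in $T$. So the function vanishes for all small $s$. Since $\kappa$ is arbitrary,
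\[ F(s):=b(uv(s))\in H\qquad\text{for all small }s . \]
The rational function $F'(s)F(s)^{-1}$ takes values in $\mathfrak h$ for small $s$, and therefore wherever $F$ is defined. Hence $F(s')F(s)^{-1}\in H$ for all large $s,s'$. Finally, Lemma~\ref{lem:curve} applies to $g(s)=uv(s)$, because $g(s).0\to u.\infty\ne\infty$ and $g(s)^{-1}.\infty\to\infty$. It gives $A\subseteq H$.
\end{proof}

For the rest of this subsection let $G=\SO^+(d,1)$, and let $\gamma$ be non-elliptic. Round spheres in $\partial X$ correspond to Lorentz subspaces of $\R^{d,1}$. The linear span of a forward orbit of $\gamma$ is $\gamma$-invariant. So a sphere containing $\gamma^k.\xi$ for all large $k$ contains the whole orbit of $\xi$.

The sphere $S_\gamma=V_\gamma\cup\{\infty\}$ corresponding to $W_\gamma$ is the smallest one containing the orbits of $0$ and $\infty$. Being closed, it contains the fixed points of $\gamma$. An element $n\in N$ acts trivially on $W_\gamma^\perp$ exactly when $n.0\in S_\gamma$, and $u\in U$ does so exactly when $u.\infty\in S_\gamma$. Consequently
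\begin{equation}\label{eq:bL}
g\in L_\gamma\cap NMAU\quad\Longrightarrow\quad b(g)\in\cH(\gamma)\ \text{ and }\ b(g)|_{W_\gamma^\perp}=g|_{W_\gamma^\perp}.
\end{equation}
When non-trivial, the element $\alpha(\gamma)$ of \cite{LL} equals $b(u\gamma u^{-1})$ for some $u\in U$ such that $u^{-1}.\infty$ is fixed by $\gamma$. Hence $\alpha(\gamma)\in\cH(\gamma)$.

\begin{prop}\label{prop:M}
If $G=\SO^+(d,1)$ in Proposition~\ref{prop:A}, then $\cH(\gamma)\subseteq H$.
\end{prop}

\begin{proof}
Put $y_k=\gamma^k.0$, $p=\lim_{k\to+\infty}y_k$, and $x_j=\gamma^j.\infty$ for $j\ne0$. The points $p$ and $x_j$ are finite and distinct. Fix $j$. For large $k$ we have
\[ D(\gamma^{-j})(y_k)=b(\gamma^{k-j})\,b(\gamma^k)^{-1}\in H, \]
and in the limit $D(\gamma^{-j})(p)\in H$. The map $\gamma^{-j}$ is an inversion centered at $x_j$ followed by a similarity. The derivative of this inversion at $y$ is a positive multiple of the reflection $R_{y-x_j}$ in the hyperplane $(y-x_j)^\perp$. Since $A\subseteq H$, we conclude that
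\[ R_{p-x_j}R_{y_k-x_j}\in H . \]
If $x_j-p$ and $y_k-p$ are linearly independent, this is a non-trivial rotation of the plane they span, and its angle tends to zero as $k\to\infty$. Identifying $\mathfrak{so}(d-1)$ with $\bigwedge^2\R^{d-1}$, we obtain
\[ (x_j-p)\wedge(y_k-p)\in\mathfrak h\qquad\text{for all }k\ge k_0(j). \]

For any large $k_0$, the affine span of $\{y_k\}_{k\ge k_0}$ contains $p$ and all finite points of the orbit of $0$. So it is a linear subspace $V_1$, independent of $k_0$ and spanned by the vectors $y_k-p$ with $k\ge k_0$. Let $V_2$ be the span of the vectors $x_j-p$. Then $V_1$ and $V_2$ are non-zero, $V_1+V_2=V_\gamma$, and $V_1\wedge V_2\subseteq\mathfrak h$.

For a non-zero vector $v$ and a subspace $V'$, the set $v\wedge V'$ generates the Lie algebra $\mathfrak{so}(V'+\R v)$. Hence $\mathfrak h$ contains $\bigwedge^2V_1$ and $\bigwedge^2V_2$ as well, and $\SO(V_\gamma)A\subseteq H$. This group is the kernel of the restriction map from $\cH(\gamma)$ to $\overline{\langle\gamma|_{W_\gamma^\perp}\rangle}$. The image of $H\cap\cH(\gamma)$ is a compact group, and by \eqref{eq:bL} it contains the restrictions of all large powers of $\gamma$. Therefore $\cH(\gamma)\subseteq H$.
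\end{proof}

\subsection{Reaching General Position}\label{sec:reaching}
The first lemma concerns a single ray. It shows that the endpoint $\infty$ can be avoided by observing at well chosen times.

\begin{lemma}\label{lem:times}
Let $y=gU$, and suppose that $g.0$ is not fixed by any non-elliptic element of $\Gamma$. Suppose that $(ga_{t_k})^{-1}\gamma_k(ga_{t_k})$ is bounded for some non-elliptic $\gamma_k\in\Gamma$ and $t_k\to\infty$. Then $\cS_y$ contains a non-elliptic element which does not fix $\infty$, and which is hyperbolic if it fixes $0$.
\end{lemma}

\begin{proof}
Changing $g$ within $gU$, we may assume that $g.\infty$ also avoids the countably many fixed points of non-elliptic elements. Conjugating $\Gamma$, we may assume that $g=e$. Put $c(s)=a_so$ and $f_k(s)=d(c(s),\gamma_kc(s))$. The functions $f_k$ are convex, and $f_k(t_k)$ is bounded. Since $\gamma_k$ does not fix $0$, no element occurs infinitely often in the sequence. By discreteness, $f_k(s)\to\infty$ for each fixed $s$.

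Let $p_k,q_k\in N\smallsetminus\{0\}$ be the fixed points of $\gamma_k$, possibly equal, labeled so that $\|p_k\|\le\|q_k\|=:e^{-s_k}$. The closure of the line $c$ and the unit sphere of $N$ are disjoint compact subsets of $X\cup\partial X$. So all geodesics joining them meet a fixed compact subset of $X$. Applying $a_{s_k}$, we see that the ray from $c(t_k)$ to $q_k$ passes within bounded distance of $c(s_k)$. The displacement of $\gamma_k$ does not increase along this ray, so $f_k(s_k)$ is bounded. By convexity $f_k$ is uniformly bounded between $s_k$ and $t_k$, which forces $s_k\to\infty$.

Let $\delta_k=a_{-s_k}\gamma_ka_{s_k}$. Along a subsequence, the fixed points of $\delta_k$ converge to points $p,q$ with $\|p\|\le\|q\|=1$, and the groups $\langle\delta_k\rangle$ converge in the Chabauty topology to a closed abelian group $\Delta\subseteq\cS_y$. Each orbit $(\delta_k^jo)_{j\geq0}$ is unbounded, and its steps are bounded independently of $k$. Hence $\Delta$ is not compact. Commuting elliptic isometries have a common fixed point in $X$, so $\Delta$ contains a non-elliptic element $\delta=\lim\delta_k^{j_k}$.

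The element $\delta$ fixes $q$. If it is parabolic, it fixes neither $0$ nor $\infty$. If it is hyperbolic, its fixed points are the limits of those of $\delta_k^{j_k}$, namely $p$ and $q$.
\end{proof}

Call a set $Z\subseteq G/\Gamma$ \emph{uniform} if every limit of elements of $\Stab(a_{-t_k}x_k)$, with $x_k\in Z$ and $t_k\to\infty$, lies in $\cS_\mu$. Call a subset of $N\times MA$ uniform if its image under $(\xi,\ell)\mapsto(\xi\ell)^{-1}\Gamma$ is. In either space, a set of finite measure contains compact uniform subsets of almost full measure. Indeed, let $C_j\subseteq G\smallsetminus\cS_\mu$ be compact sets whose interiors cover $G\smallsetminus\cS_\mu$. For a.e.\ $x$, the times $t$ with $\Stab(a_{-t}x)\cap C_j\neq\emptyset$ are bounded above. The bound is uniform outside a set of measure $2^{-j}\eps$.

\begin{lemma}\label{lem:future}
Let $\Gamma$ be non-elementary, and let $\gamma_0\in\cS_\mu$ be a hyperbolic element fixing $0$. Then $v^{-1}\gamma_0v\in\cS_\mu$ for arbitrarily small $v\in N\smallsetminus\{e\}$.
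\end{lemma}

\begin{proof}
Let $h_0=b(\gamma_0)$, which lies in $H_\mu$ by Theorem~\ref{thm:bruhat}. Inverting $\gamma_0$ if necessary, we have $\lambda:=|h_0|<1$. Write $\chi(h_0)=\lambda^{-\beta}$. By Lemma~\ref{lem:nonelem}, $\beta\neq0$. The measure $|\ell|^\beta d\hmu(\xi,\ell)$ on $N\times MA$ is invariant under right multiplication by $h_0$. It descends to $N\times MA/\langle h_0\rangle$, and then projects to a Radon measure $\nu$ on $N$. The $\Gamma$-invariance of $\hmu$ gives
\begin{equation}\label{eq:conformal}
\nu(\gamma.B)=\int_B|D\gamma|^\beta\,d\nu\qquad(\gamma\in\Gamma,\ \ B\cup\gamma.B\subseteq N).
\end{equation}

Put $\theta=(1+\lambda)/2$. Every $\delta$ in some open neighborhood of $h_0$ in $G$ satisfies
\begin{equation}\label{eq:contract}
B_{\lambda/2}\subseteq\delta.B_1\subseteq B_1,\qquad|D\delta|\le\theta\ \text{ on }B_1 .
\end{equation}
For large $s$ the element $\gamma_1=a_{-s}\gamma_0a_s\in\cS_\mu$ lies in this neighborhood. It suffices to find $v$ with $\lambda/2\le\|v\|\le2$ and $v^{-1}\gamma_1v\in\cS_\mu$, since then $a_s.v$ works for $\gamma_0$.

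Take a compact uniform set $K\subseteq Y'\cap\supp\hmu\cap(N\times MA)$ of positive measure. Let $E=\pi(K)$, so that $\nu(E)>0$. For each $(\xi,\ell)\in K$ choose $t_k\to\infty$ and $\delta_k\in g_k^{-1}\Gamma g_k$, where $g_k=\xi\ell a_{t_k}$, such that $\delta_k\to\gamma_1$ and $\delta_k$ satisfies \eqref{eq:contract}. Apply \eqref{eq:conformal} to $g_k\delta_kg_k^{-1}$ and the ball $g_k.B_1$. This ball has positive measure and is mapped into itself. It follows that $\beta>0$, and that
\[ \nu(g_k.B_{\lambda/2})\le\theta^\beta\,\nu(g_k.B_1). \]

Fix a Lipschitz function $\phi$ with $1_{B_1}\le\phi\le1_{B_2}$. If $E$ misses the annulus $g_k.(B_2\smallsetminus B_{\lambda/2})$, then $\Phi=\phi\circ g_k^{-1}$ satisfies $\int_E\Phi\,d\nu\le\theta^\beta\nu(\Phi)$. Equivalently,
\[ \nu(\Phi)\le\sigma(\Phi),\qquad\text{where }\sigma=(1-\theta^\beta)^{-1}\nu|_{N\smallsetminus E}. \]
By Lemma~\ref{lem:cover}, this cannot happen for infinitely many $k$ at every point of $K$. So for some $(\xi,\ell)\in K$ and all large $k$ there are points
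\[ (\xi_k,\ell h_k)\in K\qquad\text{with }\xi_k=g_k.v_k,\quad\lambda/2\le\|v_k\|\le2 . \]
Pass to a subsequence with $v_k\to v$ and $h_k\to h$. Since $\xi_k\to\xi$, we have $(\xi,\ell h)\in K$, and so $h\in H_\mu$ by Lemma~\ref{lem:fibres}. Now $\xi_k\ell h_ka_{t_k}=g_kv_kh_k$. The uniformity of $K$ therefore gives
\[ (vh)^{-1}\gamma_1(vh)=\lim_k\,(v_kh_k)^{-1}\delta_k(v_kh_k)\in\cS_\mu . \]
As $H_\mu$ normalizes $\cS_\mu$, we obtain $v^{-1}\gamma_1v\in\cS_\mu$.
\end{proof}

The last lemma is the mirror image of Lemma~\ref{lem:future}, and is needed only for the assertion about $\cH(\gamma)$. Its proof uses the reparameterization of horospheres from \cite[\S2]{LL}. It also uses Hochman's ratio ergodic theorem \cite{Ho}, as stated in \cite[Thm.~2.1]{LL}: for a free ergodic measure preserving action of $\R^{n}$ on a standard $\sigma$-finite space, and $f_1,f_2\in L^1$ with $\int f_2\ne0$, the ratio of the integrals of $f_1$ and $f_2$ over the ball of radius $R$ in almost every orbit tends to $\int f_1/\int f_2$ as $R\to\infty$.

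\begin{lemma}\label{lem:past}
Let $G=\SO^+(d,1)$, let $\Gamma$ be non-elementary, and let $\gamma_0\in\cS_\mu$ be a hyperbolic element fixing $\infty$. Then $u\gamma_0u^{-1}\in\cS_\mu$ for arbitrarily small $u\in U\smallsetminus\{e\}$.
\end{lemma}

\begin{proof}
Suppose not. As before, $h_0=b(\gamma_0)\in H_\mu$, and we may assume that $\lambda=|h_0|<1$. By Lemma~\ref{lem:nonelem}, $c:=\chi(h_0)\ne1$ and $\hmu$ gives zero mass to each fibre. There are only countably many parabolic fixed points, so $U\cong\R^{d-1}$ acts freely almost everywhere. The map $u\mapsto h_0^{-1}uh_0$ is a similarity of ratio $\lambda$ and Jacobian $J=\lambda^{d-1}$. Hence, by the definition of $\hmu$,
\[ \mu(f\circ h_0)=cJ\,\mu(f)\qquad(f\in C_c(G/\Gamma)). \]

Fix such an $f\ge0$ with $\mu(f)=1$, and let $0<\eps<1$. For a small enough compact neighborhood $\mathcal V$ of $h_0$ in $G$, the functions
\[ f_+(z)=\max_{g\in\mathcal V}f(gz),\qquad f_-(z)=\min_{g\in\mathcal V}f(gz) \]
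satisfy $\mu(f_+)<(c+\eps)J$ and $\mu(f_-)>(c-\eps)J$. Choose a uniform set $Z$ so large that $\mu(f_-1_Z)>(c-\eps)J$. Let $x$ be a point with $\cS_x=\cS_\mu$ at which the ratio ergodic theorem holds for $f_+$ and for $f_-1_Z$ against $f$. Choose $t_k\to\infty$ and $\delta_k\in\Stab(a_{-t_k}x)$ with $\delta_k\to\gamma_0$.

For small $u\in U$ and large $k$ write $u\delta_k=n_k(u)\ell_k(u)\varphi_k(u)\in NMAU$. These three maps converge smoothly near $e$ to the corresponding maps for $\gamma_0\in Nh_0$. In the limit $\ell(e)=h_0$, $\varphi(e)=e$, and the derivative of $\varphi$ at $e$ is $u\mapsto h_0^{-1}uh_0$. Write $B^U_\rho$ for the ball of radius $\rho$ about $e$ in $U$. If $\rho$ is small enough, then for all large $k$ the following hold on $B^U_\rho$.
\begin{itemize}
\item $a_{t_k}n_k(u)a_{-t_k}\,\ell_k(u)\in\mathcal V$.
\item $\varphi_k$ is injective, with Jacobian between $(1-\eps)J$ and $(1+\eps)J$.
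\item $B^U_{\lambda\rho/2}\subseteq\varphi_k(B^U_\rho)\subseteq B^U_\rho$.
\end{itemize}
By our supposition we may also assume that $u\gamma_0u^{-1}\notin\cS_\mu$ for $0<\|u\|\le\rho$.

Put $x_k(u)=a_{t_k}ua_{-t_k}x$. The element $u\delta_ku^{-1}$ stabilizes $a_{-t_k}x_k(u)$. Since $Z$ is uniform, for large $k$ we have
\begin{equation}\label{eq:empty}
x_k(u)\notin Z\qquad\text{whenever }\lambda\rho/2\le\|u\|\le\rho .
\end{equation}
Also $x_k(u)=a_{t_k}u\delta_ka_{-t_k}x\in\mathcal V\,x_k(\varphi_k(u))$, so that
\[ f_-(x_k(\varphi_k(u)))\le f(x_k(u))\le f_+(x_k(\varphi_k(u)))\qquad(u\in B^U_\rho). \]
Write $I_k(F)=\int_{B^U_\rho}F(x_k(u))\,du$. We integrate, change variables, and use \eqref{eq:empty} for the lower bound, to get
\[ \frac{I_k(f_-1_Z)}{(1+\eps)J}\le I_k(f)\le\frac{I_k(f_+)}{(1-\eps)J}. \]
Dividing by $I_k(f)$ and letting $k\to\infty$ gives $\frac{c-\eps}{1+\eps}\le1\le\frac{c+\eps}{1-\eps}$. As $\eps$ is arbitrary, $c=1$, a contradiction.
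\end{proof}

\subsection{Conclusion of the Proof}
If $\gamma$ is in general position, apply Theorem~\ref{thm:bruhat} to its powers. Propositions~\ref{prop:A} and~\ref{prop:M} then give both assertions.

Otherwise $\gamma$ is hyperbolic and fixes $0$ or $\infty$. Then $b(\gamma)\in H_\mu\smallsetminus M$, so by Lemma~\ref{lem:nonelem} the measure $\hmu$ gives zero mass to each fibre. Since hyperbolic elements form an open set, Lemma~\ref{lem:times} applies at almost every $y$. The element $\delta\in\cS_\mu$ that it provides is either in general position, or is hyperbolic and fixes $0$ but not $\infty$. In the second case $v^{-1}\delta v$ is in general position for all small $v\in N\smallsetminus\{e\}$, and Lemma~\ref{lem:future} puts one such conjugate in $\cS_\mu$. Hence $A\subseteq H_\mu$.

Now let $G=\SO^+(d,1)$. If $\gamma$ fixes $0$, Lemma~\ref{lem:future} gives $\gamma'=v^{-1}\gamma v\in\cS_\mu$ which does not fix $0$. The point $v^{-1}.0$ is fixed by $\gamma'$ and so lies in $S_{\gamma'}$. Thus $v$ acts trivially on $W_{\gamma'}^\perp$. It follows that $\gamma$ preserves $W_{\gamma'}$ and agrees with $\gamma'$ on $W_{\gamma'}^\perp$. Therefore $W_\gamma\subseteq W_{\gamma'}$ and $\cH(\gamma)\subseteq\cH(\gamma')$.

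We may thus assume that $\gamma$ does not fix $0$. If it fixes $\infty$, Lemma~\ref{lem:past} gives $\gamma''=u\gamma u^{-1}\in\cS_\mu$ in general position. The same argument, with the fixed point $u.\infty$, shows that $\cH(\gamma)\subseteq\cH(\gamma'')\subseteq H_\mu$. \qed

\begin{rem}\label{rem:MA}
Let $\Gamma$ be non-elementary. A hyperbolic element $\gamma\in MA$ lies in $\cS_\mu$ if and only if $v^{-1}\gamma v$ does for some $v\in N\smallsetminus\{e\}$. One direction is Lemma~\ref{lem:future}. For the other, conjugate by $a_t$ and let $t\to\infty$. Since $v^{-1}\gamma v\notin MA$, nothing is lost by excluding $MA$ in Theorem~\ref{thm:sharp}(1).
\end{rem}

\section{Consequences and Sharpness of the Main Theorem}\label{sec:consequences}

\subsection{Injectivity Radius}

\begin{proof}[Proof of Corollary~\ref{cor:trichotomy}]
The argument is valid for every rank one group $G$. As $\Gamma$ is torsion-free, its non-trivial elements are non-elliptic, and they have countably many fixed points in all. If $\hmu$ gives positive mass to the fibre over one of them, then (1) holds by Lemma~\ref{lem:nonelem}. Suppose it does not, and that (3) fails. Then the hypotheses of Lemma~\ref{lem:times} hold on a set of positive measure, and in particular at a point $y$ with $\cS_y=\cS_\mu$. The lemma gives an element to which Theorem~\ref{thm:main} applies, and (2) follows.
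\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surfaces}]
A geodesic ray either meets the cutting geodesics at arbitrarily large times, or eventually stays in one piece. The injectivity radius is bounded on the union of the cutting geodesics, and on each piece. So case (3) of Corollary~\ref{cor:trichotomy} does not occur.
\end{proof}

\subsection{$MA$-quasi-invariance}
In \cite[Cor.~1.4]{LL}, quasi-invariance under $MA$ is deduced from a Zariski dense subgroup contained in $\cS_\mu$. One element is enough.

\begin{cor}
Let $\Gamma<\SO^+(d,1)$ be non-elementary, and let $\gamma\in\cS_\mu$ be hyperbolic. If $W_\gamma=\R^{d,1}$, or if $d=3$ and the multiplier of $\gamma$ is not real, then $\mu$ is $MA$-quasi-invariant.
\end{cor}

\begin{proof}
In the first case $\cH(\gamma)=MA$. In the second we may assume that $\gamma\notin MA$, by Remark~\ref{rem:MA}. Then $V_\gamma\ne0$. As $\gamma$ preserves no circle, $V_\gamma=\R^2$, and we are in the first case.
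\end{proof}

\subsection{Sharpness of the Group $\cH(\gamma)$}
We use the following facts about a non-elementary geometrically finite group $\Gamma<\SO^+(d,1)$ \cite{Su,Ro}. Its Burger--Roblin measure is a $\Gamma$-invariant Radon measure on $Y/M$, carried by the fibres over the limit set. For almost every point, the corresponding geodesic ray accumulates modulo $\Gamma$ on every unit vector with both endpoints in the limit set.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Since $\gamma\notin MA$, it moves at least one of $0,\infty$, and $\dim S_\gamma\geq1$. Among the points $0,\infty$ moved by $\gamma$, choose one point $w_i$ from each $\langle\gamma\rangle$-orbit. Choose closed balls $D_i\subset\partial X$ about the $w_i$ whose $\langle\gamma\rangle$-translates are pairwise disjoint. Let $g_i\in\SO^+(W_\gamma)$ be a hyperbolic element fixing $w_i$ and pairing two disjoint closed balls inside $D_i$.

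By ping-pong, $\gamma$ and the $g_i$ freely generate a discrete group $\Gamma<L_\gamma$ of Schottky type. It is non-elementary and geometrically finite: every limit point is conical, except that for parabolic $\gamma$ the translates of its fixed point are bounded parabolic. The limit set lies in $S_\gamma$ and contains $0$ and $\infty$.

By \eqref{eq:bL}, $P=L_\gamma U/U\subseteq Y$ is a principal $\cH(\gamma)$-bundle over $S_\gamma$. Its quotient by the compact group $\cH(\gamma)\cap M$ is the part of $Y/M$ over $S_\gamma$. Lift the Burger--Roblin measure to $P$ using the Haar measure of this compact group, and let $\hmu$ be a typical ergodic component of the lift.

For $\hmu$-a.e.\ $y=gU$, with $g\in L_\gamma$, there are $\gamma_k\in\Gamma$ and $t_k\to\infty$ such that $\gamma_kga_{t_k}$ converges to some $m\in M$. Then $m\in\cH(\gamma)$ and $m^{-1}\gamma m\in\cS_y=\cS_\mu$. Fix one such $m$, and translate $\hmu$ on the right by $m^{-1}$. The new measure is still carried by $P$, and it satisfies $\gamma\in\cS_\mu$. As $Ph\cap P=\emptyset$ for $h\in MA\smallsetminus\cH(\gamma)$, we have $H_\mu\subseteq\cH(\gamma)$. Theorem~\ref{thm:main} gives equality.
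\end{proof}

\subsection{Slowly Growing Injectivity Radius}
The following example is modeled on the loom surfaces with summable slack of \cite{DFLM}. We add generators that keep the injectivity radius small.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
We use the model of Section~\ref{sec:special}, so that $\gamma(\xi,\ell)=(\gamma.\xi,\gamma'(\xi)\ell)$ on $\R\times\R_{>0}\subset Y$.

\smallskip\noindent\emph{The groups.}
To a closed interval $I$ with center $c$ and radius $\rho$ attach the involution $\iota_I(z)=c-\rho^2/(z-c)$. It exchanges the inside and the outside of $I$, and $\iota_I'\le1$ outside. Let $c_n=10^{-n^2}$, and let $\eta_j\le\frac1{10}$ decrease to zero. For $n,j\ge1$ let $I_n$ have center $c_n$ and radius $c_n-3c_{n+1}$, and let $J_j$ have center $-2^{-j}$ and radius $\eta_j2^{-j}$.

These intervals, which we call letters, are disjoint subsets of $[-1,1]$. By ping-pong their involutions generate a discrete group $\Gamma'$ which is a free product of groups of order two. The words of even length form a torsion-free subgroup $\Gamma$ of index two. If a reduced word $\gamma$ ends in the letter $I$ and $\xi\notin I$, then
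\begin{equation}\label{eq:words}
\gamma.\xi\in[-1,1],\qquad\gamma'(\xi)\le\iota_I'(\xi)\le1,\qquad\gamma^{-1}.\infty\in I .
\end{equation}

\smallskip\noindent\emph{The measure.}
The involution $\iota_n=\iota_{I_n}$ maps $[0,2c_{n+1}]$ into $[c_n,2c_n]$, with derivative between $(1-3c_{n+1}/c_n)^2$ and $1$. Let $\Omega$ be the set of sequences $\omega$ of zeros and ones with infinitely many ones, and put $g_n=\iota_1^{\omega_1}\cdots\iota_n^{\omega_n}$. The nested intervals $g_n.[0,2c_{n+1}]$ shrink to a point $\xi(\omega)$. With $\xi_n=g_n^{-1}.\xi(\omega)$, the numbers $g_n'(\xi_n)$ decrease to a limit $\ell(\omega)\in[\frac12,1]$. Let $y(\omega)=(\xi(\omega),\ell(\omega))$ and $C=y(\Omega)$.

The point $g_n^{-1}y(\omega)$ depends only on $(\omega_i)_{i>n}$. So sequences that agree eventually give $\Gamma'$-equivalent points. For the converse, code a point by the letter $I$ containing it, followed by the code of its image under $\iota_I$. The code of $\xi(\omega)$ lists the $I_n$ with $\omega_n=1$ in order, and a generator only adds or deletes a first letter. Hence the orbit relation of $\Gamma'$ on $C$ is the tail relation on $\Omega$.

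The fair coin measure on $C$ is invariant under this relation. It therefore extends to a $\Gamma'$-invariant measure $\hmu$ on $\Gamma'C$, which gives zero mass to each fibre. We have $\Gamma'C=\Gamma C$, because $\iota_1C=C$. Finite permutations of the coordinates are realized by even words. So $\hmu$ is ergodic under $\Gamma$, by the Hewitt--Savage law.

\smallskip\noindent\emph{Local finiteness.}
Write a point of $\Gamma'C\smallsetminus C$ as $\gamma y(\omega)$ with $\gamma$ as short as possible, and let $\xi=\xi(\omega)\in I_{k}$. Then $\xi\ge c_k$. Since $\iota_ny(\omega)\in C$ for $n\le k$, the last letter of $\gamma$ is some $J_j$, or some $I_n$ with $n>k$. By \eqref{eq:words}, $\gamma'(\xi)$ is at most $\eta_j^2$ in the first case and at most $c_n^2/(c_{n-1}-c_n)^2$ in the second.

Suppose that $\gamma'(\xi)\ge\eps$. Then only finitely many last letters are possible, and so the distance from $\xi$ to the pole $\gamma^{-1}.\infty$ is bounded below. Together with \eqref{eq:words}, this confines $\gamma$ to a compact subset of $G$, and hence to a finite set. Thus $\hmu$ is carried by $[-1,1]\times(0,1]$ and is finite on each set $\{\ell\ge\eps\}$. It is therefore Radon. As the essential supremum of $\ell$ is finite and positive, $H_\mu=\{e\}$, both for $\Gamma$ and for $\Gamma'$.

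\smallskip\noindent\emph{The injectivity radius.}
If $g_n\ne e$ ends in $I_k$, its pole is $\iota_k(z)$ with $z=\infty$ or $z\ge3c_k$. So the pole is at least $c_k/2\ge c_n/2$. We also have $0\le\xi_n\le2c_{n+1}$ and $\frac12\le g_n'(\xi_n)\le1$. It follows that for $c_{n+1}\le r\le c_n$ the points $\xi(\omega)+ir$ and $g_n(ir)$ of the upper half-plane are a uniformly bounded distance apart. Since $\Gamma$ is normal in $\Gamma'$, it suffices to estimate the injectivity radius at the points $ie^{-t}$.

The fixed point of $\iota_{J_j}$ is at distance $\log(1/\eta_j)+O(1)$ from $2^{-j}i$. So $\iota_{J_j}\iota_{J_{j+1}}\in\Gamma$ moves $2^{-j}i$ by at most $4\log(1/\eta_{j+1})+O(1)$. If $\eta_j$ decreases slowly enough, this gives $\injrad(a_{-t}x)\le\psi(t)$ for large $t$. For the group $\Gamma'$, the involution $\iota_n$ moves $ic_n$ by a bounded amount, so the lower limit of the injectivity radius is finite.
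\end{proof}

\end{document}
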